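\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{covppthm}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\R}{\mathsf{R}}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\begin{document}
\title{Covering numbers at countable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the case $\sigma=\aleph_0$ omitted from Shelah's $\cov$ vs.\ $\pp$ theorem. With no assumption on cardinal arithmetic, we prove that $\cov(\lambda,\lambda,\theta^+,2)=\pp_\theta(\lambda)$ whenever $\pp_\theta(\lambda)<\lambda^{+\lambda}$. In particular, if $\cf(\lambda)=\aleph_0$ and $\pp(\lambda)=\lambda^+$, then $\cov(\lambda,\lambda,\aleph_1,2)=\lambda^+$. We also prove that Shelah's Weak Hypothesis implies the case $\sigma=\aleph_0$ for all values of the parameters, and that $\cf([\lambda]^\kappa,\subseteq)$ equals its pcf lower bound unless there are more than $\kappa$ fixed points of the aleph function between $\kappa$ and that bound. The unrestricted problem remains open.
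\end{abstract}
\maketitle

\section{Introduction}

This paper takes up the case missing from the $\cov$ vs.\ $\pp$ theorem. That theorem, recently given a direct proof by Eisworth~\cite{eisworth}, uses pcf data to compute how many small sets are needed if each set of a given size is to be covered by countably many of them. We ask for the same computation when a single small set has to do the covering.

\begin{definition}
The cardinal $\cov(\lambda,\kappa,\theta,\sigma)$ is the least size of a family $\mathcal P\subseteq[\lambda]^{<\kappa}$ such that each member of $[\lambda]^{<\theta}$ is included in a union of fewer than $\sigma$ members of $\mathcal P$.
\end{definition}

The values $\sigma=2$ and $\sigma=\aleph_0$ give the same cardinal, and $\cov(\lambda,\kappa^+,\kappa^+,2)$ is $\cf([\lambda]^\kappa,\subseteq)$. Following~\cite{eisworth}, we write $\R(\kappa,\lambda]$ for the set of regular cardinals in $(\kappa,\lambda]$. If $\cf(\nu)\leq\theta<\nu$, then $\pp_{\Gamma(\theta^+,\sigma)}(\nu)$ is the supremum of the true cofinalities of products $\prod A/J$, where $A$ is a cofinal set of at most $\theta$ regular cardinals below $\nu$ and $J$ is a proper $\sigma$-complete ideal containing the bounded sets. We write $\pp_\theta(\nu)$ when $\sigma=\aleph_0$, and $\pp(\nu)$ for $\pp_{\cf(\nu)}(\nu)$.

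\begin{covppthm}[Shelah {\cite[II 5.4]{cardarith}}; see {\cite[Theorem 1]{eisworth}}]
If $\aleph_0<\sigma=\cf(\sigma)\leq\theta\leq\kappa<\lambda$, then
\[
\cov(\lambda,\kappa^+,\theta^+,\sigma)=\lambda+\sup\{\pp_{\Gamma(\theta^+,\sigma)}(\nu):\kappa<\nu\leq\lambda,\ \sigma\leq\cf(\nu)\leq\theta\}.
\]
\end{covppthm}

The right side for $\sigma=\aleph_0$ will appear often enough to deserve a name.

\begin{definition}
For infinite cardinals $\theta\leq\kappa<\lambda$, let
\begin{align*}
\pp_\theta(\kappa,\lambda]&=\sup\{\max\pcf(A):\varnothing\neq A\subseteq\R(\kappa,\lambda],\ |A|\leq\theta\}\\
&=\lambda+\sup\{\pp_\theta(\nu):\kappa<\nu\leq\lambda,\ \cf(\nu)\leq\theta\}.
\end{align*}
A cardinal $\mu>\kappa$ is \emph{$(\kappa,\theta)$-closed} if $\pp_\theta(\kappa,\mu]=\mu$.
\end{definition}

The two expressions agree because a nonprincipal ultrafilter on $A$ converges to a singular cardinal of cofinality at most $\theta$. The inequalities
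\[
\pp_\theta(\kappa,\lambda]\leq\cov(\lambda,\kappa^+,\theta^+,2)
\quad\text{and}\quad
\pp_\theta(\lambda)\leq\cov(\lambda,\lambda,\theta^+,2)
\]
are standard (the second for $\cf(\lambda)\leq\theta<\lambda$). The \emph{$\cov$ vs.\ $\pp$ problem} asks whether they are always equalities; see~\cite[Section 1]{dichotomy}. The closest earlier results are due to Shelah and are surveyed in~\cite{guide}. He proved $\cov(\lambda,\lambda,\cf(\lambda)^+,2)=\pp(\lambda)$ in each of the following situations, where a \emph{fixed point} is a cardinal $\nu=\aleph_\nu$.
\begin{enumerate}
\item[(a)] $\lambda$ is not a fixed point \cite[IX 3.7]{cardarith}, \cite[5.7]{skeptics}.
\item[(b)] $\pp(\chi)=\chi^+$ for all singular $\chi<\lambda$ \cite[IX \S1]{cardarith}.
\item[(c)] $\cf(\lambda)=\aleph_0$, $\chi^{\aleph_0}<\lambda$ for all $\chi<\lambda$, and only countably many fixed points lie between $\lambda$ and $\pp(\lambda)$ \cite[IX 5.9]{cardarith}. For strong limit $\lambda$ one may allow $\lambda$ fixed points \cite[6.4]{advances}.
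\item[(d)] $\pp(\lambda)=\lambda^+$ and $\cf(\lambda)>\aleph_0$ \cite[1.1]{further}.
\end{enumerate}
He also obtained equality on a club in certain continuous sequences of singular cardinals; see \cite[IX 5.10]{cardarith} and \cite[\S1]{further}.

At a fixed point of countable cofinality, these results need information about the cardinals below $\lambda$. Ours do not. Theorem~\ref{localthm} proves
\[
\pp_\theta(\lambda)<\lambda^{+\lambda}\ \Longrightarrow\ \cov(\lambda,\lambda,\theta^+,2)=\pp_\theta(\lambda)
\]
in ZFC, for every singular $\lambda$ and every $\theta\in[\cf(\lambda),\lambda)$. This removes the cofinality assumption from (d) and replaces $\lambda^+$ by any cardinal below $\lambda^{+\lambda}$. Theorems~\ref{weakthm} and~\ref{localthm} show that both equalities hold for all parameters under \emph{Shelah's Weak Hypothesis}, by which we mean that for each $\chi$ only countably many singular $\nu<\chi$ satisfy $\pp(\nu)\geq\chi$. Theorem~\ref{cofthm} computes $\cf([\lambda]^\kappa,\subseteq)$ unless counterexamples occur along a club of a cardinal of cofinality greater than $\kappa$, and its proof yields both parts of (c) as special cases. To our knowledge these results are new. They do not subsume (b), and they do not settle the problem in ZFC.

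We use the notation of~\cite{abrahammagidor} for pcf theory, and $\nacc(c)$ denotes the set of elements of $c$ that are not limit points of $c$. Besides Shelah's theorem and (a), we rely on the following facts.

\begin{proposition}\label{facts}
Let $A$ be a nonempty progressive set of regular cardinals.
\begin{enumerate}
\item The product $\prod A$ has a pointwise cofinal family of size $\max\pcf(A)$. For $t\in\pcf(A)$, there is a set $B_t[A]$ generating $J_{<t^+}[A]$ over $J_{<t}[A]$, and a $t$-sequence in $\prod A$ that is increasing and cofinal on $B_t[A]$ modulo $J_{<t}[A]$. Each $D\subseteq A$ is covered by finitely many sets $B_t[A]$ with $t\in\pcf(D)$. See~\cite{abrahammagidor}.
\item (Localization~\cite{abrahammagidor}.) If $T\subseteq\pcf(A)$ is progressive and $t\in\pcf(T)$, then $t\in\pcf(T')$ for some $T'\subseteq T$ with $|T'|\leq|A|$.
\item (Inverse monotonicity \cite[II \S2]{cardarith}.) If $\theta<\eta<\nu\leq\pp_\theta(\eta)$, and $\eta$ and $\nu$ have cofinality at most $\theta$, then $\pp_\theta(\nu)\leq\pp_\theta(\eta)$.
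\item (\cite[VIII 1.6]{cardarith}, \cite[Section 3]{dichotomy}.) If $\cf(\nu)\leq\theta<\nu$, and $\pp_\theta(\eta)<\nu$ for all large enough $\eta<\nu$ of cofinality at most $\theta$, then $\pp_\theta(\nu)=\pp(\nu)$.
\item (Club guessing \cite[\S1]{advances}, as stated in \cite[Section 1]{guide}.) If $\sigma$ and $\Theta$ are regular and $\sigma^+<\Theta$, there is a sequence $\langle P_l:l<\Theta\rangle$ with the following properties. Each $P_l$ is a family of fewer than $\Theta$ closed subsets of $l$. If $c\in P_l$ and $\beta\in\nacc(c)$, then $c\cap\beta\in P_\beta$. Every club of $\Theta$ includes a member of $\bigcup_lP_l$ of order type $\sigma$.
\end{enumerate}
\end{proposition}

Section~\ref{sec:walks} proves an absorption lemma, which takes the place of assumptions on cardinal arithmetic. Section~\ref{sec:step} uses it to replace covering sets of size $\nu$ by sets of size less than $\nu$ when $\cf(\nu)=\aleph_0$. Section~\ref{sec:single} derives the results described above.

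\section{Local coverings from walks}\label{sec:walks}

The goal of this section is Lemma~\ref{absorption}. Its ingredients have several sources. Local sets, and the families that witness locality, come from Claim~1.2 of~\cite{further}. Our walks follow a single point through a refinement process like that of~\cite{eisworth}. The use of club guessing to make initial segments of a construction visible is from~\cite[\S1]{advances}.

In this section and the next, we fix a singular cardinal $\nu$ of countable cofinality, an increasing sequence $\langle\nu_k:k<\omega\rangle$ of infinite cardinals cofinal in $\nu$, and a cardinal $\mu>\nu$. A \emph{model} is an elementary submodel of $(H(\Psi),\in,<^*)$ containing these objects, where $\Psi$ is a large regular cardinal and $<^*$ is a well-ordering. Auxiliary objects such as scales, clubs and bijections are chosen $<^*$-least. For the rest of this section, $M$ is a model with $|M|=\mu$ and $\mu+1\subseteq M$.

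\begin{definition}
A set $A$ is \emph{$M$-local} if each countable subset of $A$ is included in a member of $M$ of size less than $\nu$.
\end{definition}

\begin{definition}
An infinite cardinal $\tau<\nu$ is \emph{adequate for $(\nu,\mu)$} if each $Z\subseteq\R(\nu,\mu]$ of size at most $\tau$ has a family $\mathcal D$ of at most $\tau$ subsets such that
\begin{itemize}
\item $\pcf(D)\subseteq\mu+1$ for every $D\in\mathcal D$, and
\item each countable subset of $Z$ is included in a member of $\mathcal D$.
\end{itemize}
\end{definition}

For each cardinal $t\in[\nu,\mu]$, fix an increasing sequence $\langle t[j]:j<\cf(t)\rangle$ of ordinals cofinal in $t$. For each $\varepsilon<\mu$, fix a bijection $p_\varepsilon:\varepsilon\to|\varepsilon|$.

\begin{definition}
A \emph{walk} of $\gamma<\mu$ begins at $(t_0,\xi_0)=(\mu,\gamma)$. If $t_m<\nu$, it stops. Otherwise it chooses $j_m<\cf(t_m)$ with $\xi_m<t_m[j_m]$ and moves to
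\[
(t_{m+1},\xi_{m+1})=\bigl(|t_m[j_m]|,\ p_{t_m[j_m]}(\xi_m)\bigr).
\]
This step is \emph{small} if $\cf(t_m)<\nu$ and \emph{large} if $\cf(t_m)>\nu$. At a small step, $j_m$ must be as small as possible. The walk is \emph{$k$-bounded} if it stops within $k$ steps, and its final $\xi_m$ and its choices at small steps are below $\nu_k$.
\end{definition}

The cardinals $t_m$ decrease, so every walk stops and is $k$-bounded for some $k$. Functions in $M$ compute $t_m$ from $j_0,\dots,j_{m-1}$, and compute $\gamma$ from all the choices together with the final $\xi_m$.

The choices at large steps will come from a chain of models. Let $\Theta<\nu$ be regular and uncountable. Let $\langle N_l:l<\Theta\rangle$ be an increasing continuous chain of models of size less than $\Theta$, with $M\in N_0$ and $\langle N_{l'}:l'\leq l\rangle\in N_{l+1}$. Its union $N$ includes $\Theta$, so members of $N$ of size less than $\Theta$ are subsets of $N$. Write $\Ch_{N_l}(s)=\sup(N_l\cap s)$, and similarly for $N$.

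For $\delta<\mu$ of cofinality $\Theta$, fix a club $C_\delta\subseteq\delta$ of order type $\Theta$. If $s\in N\cap\R(\nu,\mu]$, the sequence $\langle\Ch_{N_l}(s):l<\Theta\rangle$ is continuous and eventually strictly increasing, with limit $\Ch_N(s)$. A diagonal intersection therefore gives a club $E\subseteq\Theta$ of limit ordinals such that
\begin{equation}\label{clubE}
l\in E,\quad l'<l,\quad s\in N_{l'}\cap\R(\nu,\mu]\quad\Longrightarrow\quad\Ch_{N_l}(s)\in C_{\Ch_N(s)}.
\end{equation}

The next lemma is a version of Shelah's computation of characteristic functions. Note that $D$ need not belong to $M$, and $W$ may be much larger than $\Theta$.

\begin{lemma}\label{tight}
Suppose $W\in M\cap N$ is a subset of $\R(\nu,\mu]$ of size less than $\nu$. If $D\in N$ is a subset of $W$ with $|D|<\Theta$ and $\pcf(D)\subseteq\mu+1$, then $\{\Ch_N(s):s\in D\}$ is included in a member of $M$ of size less than $\nu$.
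\end{lemma}
\begin{proof}
We may assume $D\neq\varnothing$, and we use induction on $t=\max\pcf(D)$. Since $t\in M\cap N$, there is a sequence $\langle f_\xi:\xi<t\rangle\in M\cap N$ in $\prod W$ that is increasing and cofinal on $B_t[W]$ modulo $J_{<t}[W]$. Let $\delta=\Ch_N(t)$, and let $V$ be the closure under suprema of
\[
\{f_\xi(s):\xi\in C_\delta,\ s\in W\}.
\]
Then $V\in M$ and $|V|<\nu$. The set $C_\delta\cap N$ is cofinal in $\delta$. For $s\in D$, put $g(s)=\sup\{f_\xi(s):\xi\in C_\delta\cap N\}$, so that $g(s)\in V$ and $g(s)\leq\Ch_N(s)$.

As $|D|<\Theta$, there is an $l<\Theta$ such that, for all $s\in D$,
\[
g(s)<\Ch_N(s)\ \Longrightarrow\ g(s)<\Ch_{N_l}(s).
\]
The function $\Ch_{N_l}\upharpoonright D$ belongs to $N\cap\prod D$, and $D\setminus B_t[W]\in J_{<t}[W]$. By elementarity there is a $\xi\in C_\delta\cap N$ for which
\[
D'=\{s\in D:f_\xi(s)\leq\Ch_{N_l}(s)\}
\]
lies in $J_{<t}[W]$. Since $D'\in N$, the induction hypothesis applies to $D'$. For $s\in D\setminus D'$ we have $g(s)>\Ch_{N_l}(s)$, and so $\Ch_N(s)=g(s)\in V$.
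\end{proof}

\begin{lemma}\label{tracking}
Suppose $\tau<\Theta$ is adequate for $(\nu,\mu)$. Let $\mathcal K\in N$ be a set of at most $\tau$ walks, all $k$-bounded, such that $j_m\in C_{\Ch_N(\cf(t_m))}$ at each of their large steps. Then the set of ordinals with a walk in $\mathcal K$ is $M$-local.
\end{lemma}
\begin{proof}
Call a set \emph{tame} if there is a family $\mathcal W\subseteq M$ of at most $\tau$ sets, each of size less than $\nu$, such that every countable subset of the given set is included in a member of $\mathcal W$. Tameness is preserved by subsets, finite unions, finite products, and images under functions in $M$.

Let $Q_m$ be the set of sequences $\langle j_0,\dots,j_{m-1}\rangle$ arising from walks in $\mathcal K$. We show by induction that $Q_m$ is tame. This is trivial for $m=0$.

Assume $Q_m$ is tame, and let $Z$ be the set of cardinals $\cf(t_m)$ for those walks in $\mathcal K$ whose step $m$ is large. Then $Z$ is tame, $Z\in N$, and $|Z|\leq\tau$. By elementarity, $N$ contains a family $\mathcal W$ witnessing that $Z$ is tame and a family $\mathcal D$ witnessing adequacy for $Z$. Both families are subsets of $N$.

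Apply Lemma~\ref{tight} to $W\cap\R(\nu,\mu]$ and $D\cap W$, for each $W\in\mathcal W$ and $D\in\mathcal D$. Every countable subset of $Z$ lies in one of these sets $D\cap W$, so $\{\Ch_N(s):s\in Z\}$ is tame. Since $\Theta<\nu$ and the map $\delta\mapsto C_\delta$ is in $M$, the set
\[
\nu_k\cup\bigcup_{s\in Z}C_{\Ch_N(s)}
\]
is tame as well. It contains every choice $j_m$, so $Q_{m+1}$ is tame.

The ordinals in question form a subset of the image of $\bigcup_{m\leq k}Q_m\times\nu_k$ under a function in $M$. This set is tame, and hence $M$-local.
\end{proof}

Given sets $a_\gamma$ for $\gamma<\mu$ and $A\subseteq\mu$, we write $a(A)=\bigcup_{\gamma\in A}a_\gamma$.

\begin{lemma}[Absorption lemma]\label{absorption}
Suppose $\tau$ is adequate for $(\nu,\mu)$, $|\Omega|\leq\tau$, and $a_\gamma\subseteq\Omega$ for $\gamma<\mu$. Then there are $M$-local sets $A_k\subseteq\mu$, for $k<\omega$, such that every $a_\gamma$ is included in some $a(A_k)$.
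\end{lemma}
\begin{proof}
Suppose not. Let $\Theta=\tau^{+++}$, and let $\langle P_l:l<\Theta\rangle$ be given by Proposition~\ref{facts}(5) for $\sigma=\tau^+$. We build a chain $\langle N_l:l<\Theta\rangle$ as above, with $\langle P_l:l<\Theta\rangle\in N_0$. At stage $l$ we also choose an ordinal $\gamma(l,c)<\mu$ for each $c\in P_l$. These ordinals, and the whole construction through stage $l$, are put into $N_{l+1}$.

Let $c\in P_l$ and $\beta\in\nacc(c)$. The ordinal $\gamma(\beta,c\cap\beta)$ has already been chosen, and we define its \emph{walk along $c$}. Put $\beta_{-1}=\beta$, and let $\beta_0<\beta_1<\cdots$ be the successive elements of $c$ above $\beta$. If step $m$ is large, choose
\[
j_m=\Ch_{N_{\beta_m}}(\cf(t_m)).
\]
If step $m$ is needed and $\beta_m$ does not exist, the walk is abandoned. By induction on $m$,
\begin{equation}\label{state}
(t_m,\xi_m)\in N_{\beta_{m-1}+1}\subseteq N_{\beta_m}.
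\end{equation}
Hence the least legal choice at step $m$ belongs to $N_{\beta_m}$, and our $j_m$ is legal too.

Let $A(c,k)$ consist of those ordinals $\gamma(\beta,c\cap\beta)$, for $\beta\in\nacc(c)$, whose walk along $c$ is completed and $k$-bounded. These sets depend only on stages before $l$. Since the lemma is assumed to fail, we can choose $\gamma(l,c)$ so that
\begin{equation}\label{escape}
a_{\gamma(l,c)}\not\subseteq a(A(c,k))\quad\text{whenever $A(c,k)$ is $M$-local.}
\end{equation}

When the construction is finished, take $E$ as in \eqref{clubE} and a set $c^*\in\bigcup_lP_l$ of order type $\tau^+$ with $c^*\subseteq E$. For $\beta\in\nacc(c^*)$, write $\gamma_\beta=\gamma(\beta,c^*\cap\beta)$. No walk along $c^*$ is abandoned. So for some $k$, the set $U$ of those $\beta\in\nacc(c^*)$ for which the walk of $\gamma_\beta$ along $c^*$ is $k$-bounded has size $\tau^+$. As $|\Omega|\leq\tau$, there is a limit point $\alpha<\sup(c^*)$ of $c^*$ with
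\[
\bigcup_{\beta\in U}a_{\gamma_\beta}=\bigcup_{\beta\in U\cap\alpha}a_{\gamma_\beta}.
\]

Choose $\beta\in U$ above $\alpha$, and let $c=c^*\cap\beta\in P_\beta$. The completed $k$-bounded walks along $c$ form a set of size at most $\tau$, and this set belongs to $N$. Their large steps satisfy the hypothesis of Lemma~\ref{tracking}, by \eqref{clubE} and \eqref{state}, since $\beta_{m-1}+1<\beta_m\in E$. Thus $A(c,k)$ is $M$-local. But $A(c,k)$ contains $\gamma_{\beta'}$ for all $\beta'\in U\cap\alpha$, so $a_{\gamma_\beta}\subseteq a(A(c,k))$. This contradicts \eqref{escape}.
\end{proof}

We will also apply the lemma to other index sets of size $\mu$, identified with $\mu$ by a bijection in $M$.

\section{Shrinking the covering sets}\label{sec:step}

Throughout this section we assume that $\tau<\nu$ is regular, uncountable and adequate for $(\nu,\mu)$, and that
\begin{equation}\label{top}
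\cov(\mu,\nu^+,\aleph_1,2)\leq\mu.
\end{equation}
We will attach to each model of size $\mu$ a function recording where it first fails to cover. These functions increase with the model. If covering always fails, their least upper bound yields a countable product of cofinality greater than $\mu$.

A model $M$ with $\mu+1\subseteq M$ is \emph{suitable} if there is a surjection $\pi_M:\omega_1\times\mu\to M$ such that $\pi_M\upharpoonright(i\times\mu)\in M$ for all $i<\omega_1$. We fix one such $\pi_M$. Any $\mu$ elements of $H(\Psi)$ lie in a suitable model, obtained as the union of an internally approachable chain of length $\omega_1$. Each countable subset of $\omega_1\times\mu$ lies in some $i\times\mu$. Consequently $\pi_M$ sends $M$-local sets to $M$-local sets, and by \eqref{top} every countable subset of $M$ is included in a member of $M$ of size at most $\nu$.

For $b\subseteq\omega\times\nu$, let $b_n=\{\gamma:(n,\gamma)\in b\}$. We write $b\subseteq^*b'$ if $b_n\subseteq b'_n$ for all but finitely many $n$. The relations $\leq^*$, $<^*$ and $=^*$ between functions on $\omega$ are also taken modulo finite sets.

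\begin{definition}
Let $M$ be suitable and $X\subseteq\nu$.
\begin{enumerate}
\item A \emph{slalom} is a set $Y\subseteq\omega\times\nu$ with $|Y_n|\leq\nu_n$ for all $n$. Its \emph{trace} on $X$ is $Y\cap(\omega\times X)$.
\item A set $b\subseteq\omega\times\nu$ is \emph{$M$-covered} if for each countable $b'\subseteq b$ there is a slalom $Y\in M$ with $b'\subseteq^*Y$.
\item An \emph{$(M,X)$-envelope} is an $M$-covered set $b\subseteq\omega\times X$ such that $Y\cap(\omega\times X)\subseteq^*b$ for every slalom $Y\in M$.
\end{enumerate}
\end{definition}

\begin{observation}\label{slaloms}
Let $M$ be suitable.
\begin{enumerate}
\item The union of an $M$-local set of slaloms is $M$-covered.
\item Given countably many slaloms $Y^k\in M$, there is a slalom $Y\in M$ with $Y^k\subseteq^*Y$ for all $k$.
\item If $b$ is an $(M,X)$-envelope and $b'\subseteq\omega\times X$ is $M$-covered, then $b'\subseteq^*b$.
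\end{enumerate}
\end{observation}
\begin{proof}
Suppose $W\in M$ and $|W|\leq\nu$. Working in $M$, write $W$ as an increasing union of sets $W^n$ with $|W^n|\leq\nu_n$, eventually equal to $W$ if $|W|<\nu$. Put $Y_n=\bigcup\{Y'_n:Y'\in W^n\text{ is a slalom}\}$. Then $Y\in M$ is a slalom that almost includes each slalom in $W$. If $|W|<\nu$, it almost includes their union. This proves (1) and (2). If (3) failed, a countable subset of $b'\setminus b$ would meet infinitely many columns. It is almost included in the trace of a slalom in $M$, hence in $b$, a contradiction.
\end{proof}

\begin{lemma}\label{envelope}
Let $M$ be suitable, and let $X\subseteq\nu$ have size at most $\tau$. Suppose $b^k\subseteq\omega\times X$ is $M$-covered for each $k<\omega$, and the trace of each slalom in $M$ is included in some $b^k$. Then some $b^k$ is an $(M,X)$-envelope. Moreover, such sets $b^k$ exist.
\end{lemma}
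\begin{proof}
If no $b^k$ is an envelope, choose slaloms $Y^k\in M$ such that the trace of $Y^k$ is not almost included in $b^k$. Take $Y$ from Observation~\ref{slaloms}(2). The trace of $Y$ is included in some $b^k$, a contradiction.

For existence, apply Lemma~\ref{absorption} with $\Omega=\omega\times X$ and index set $\omega_1\times\mu$. Let $a_u$ be the trace of $\pi_M(u)$ if this is a slalom, and empty otherwise. The sets $b^k=a(A_k)$ are $M$-covered by Observation~\ref{slaloms}(1).
\end{proof}

For $|X|\leq\tau$, choose an $(M,X)$-envelope $b$ and define
\[
e(M,X)(n)=\min\bigl((X\setminus b_n)\cup\{\nu\}\bigr).
\]
By Observation~\ref{slaloms}(3), this function is independent of $b$ modulo finite sets, and it increases modulo finite sets as $M$ grows. If $X'\subseteq X$, then $b\cap(\omega\times X')$ is an $(M,X')$-envelope, so $e(M,X)\leq^*e(M,X')$. The dependence on $X$ can be eliminated.

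\begin{lemma}\label{least}
For each suitable $M$ there is a countable $x_M\subseteq\nu$ such that, writing $e_M=e(M,x_M)$, we have $e(M,X)=^*e_M$ whenever $x_M\subseteq X\subseteq\nu$ and $|X|\leq\tau$. Moreover:
\begin{enumerate}
\item $e_M\leq^*e(M,X)$ for all $X\in[\nu]^{\leq\tau}$;
\item $e_M\leq^*e_{M'}$ whenever $M\subseteq M'$ are suitable;
\item if $S\in M$ and $|S|<\nu$, then $e_M(n)\notin S\cap\nu$ for almost all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose every countable $x$ has a superset $X$ of size at most $\tau$ with $e(M,X)\neq^*e(M,x)$. Adding the values of $e(M,X)$ below $\nu$ to $x$ gives a countable superset with the same property. We can thus build an increasing chain $\langle x_i:i<\omega_1\rangle$ of countable sets with $e(M,x_{i+1})\neq^*e(M,x_i)$.

Let $b$ be an envelope for $M$ and $\bigcup_ix_i$. Then $e(M,x_i)$ agrees almost everywhere with $n\mapsto\min((x_i\setminus b_n)\cup\{\nu\})$. These functions are pointwise nonincreasing in $i$, so they are eventually constant. This is a contradiction, and $x_M$ exists.

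For (1), note that $e_M=^*e(M,X\cup x_M)\leq^*e(M,X)$. For (2), we have $e_M\leq^*e(M,x_{M'})\leq^*e_{M'}$. For (3), use a slalom in $M$ whose columns are eventually equal to $S\cap\nu$.
\end{proof}

Given $S\subseteq\nu+1$ with $\nu\in S$, define
\[
h^S_M(n)=\min\{\beta\in S:e_M(n)\leq\beta\}.
\]

\begin{lemma}\label{stable}
If $|S|<\tau$, there is a suitable $M$ such that $h^S_{M'}=^*h^S_M$ for every suitable $M'\supseteq M$.
\end{lemma}
\begin{proof}
Otherwise, using Lemma~\ref{least}(2), build an increasing chain $\langle M_i:i<\tau\rangle$ of suitable models with
\[
\langle\pi_{M_i}:i<j\rangle\in M_j\quad\text{and}\quad h^S_{M_{i+1}}\neq^*h^S_{M_i}.
\]
Put $X=\bigcup_{i<\tau}x_{M_i}$. Apply Lemma~\ref{absorption} to $M_0$, with $\Omega=\tau\times\omega\times X$ and index set $\tau\times\omega_1\times\mu$, where
\[
a_{(i,u)}=\{i\}\times\bigl(\pi_{M_i}(u)\cap(\omega\times X)\bigr)
\]
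if $\pi_{M_i}(u)$ is a slalom, and $a_{(i,u)}=\varnothing$ otherwise. Let $b^{i,k}\subseteq\omega\times X$ be the $i$th section of $a(A_k)$.

The set $\{\pi_{M_i}(u):(i,u)\in A_k\}$ is $M_i$-local for each fixed $i$, so $b^{i,k}$ is $M_i$-covered. By Lemma~\ref{envelope}, some $b^{i,k}$ is an $(M_i,X)$-envelope. The same $k$ works for all $i$ in a cofinal set $U\subseteq\tau$.

Since $\langle\pi_{M_i}:i<j\rangle\in M_j$, the set $\{\pi_{M_i}(u):(i,u)\in A_k,\ i<j\}$ is $M_j$-local. Therefore, for $j\in U$,
\[
d^j=\bigcup\{b^{i,k}:i\in U,\ i\leq j\}
\]
is $M_j$-covered. It includes $b^{j,k}$, so it is an $(M_j,X)$-envelope.

The sets $d^j$ increase with $j$. If we compute $e(M_j,X)=^*e_{M_j}$ from $d^j$, we obtain representatives of the functions $h^S_{M_j}$, for $j\in U$, that are pointwise nondecreasing in $j$. Their values lie in $S$, and $|S|<\tau=\cf(\tau)$, so they are eventually constant. By Lemma~\ref{least}(2), the whole sequence $\langle h^S_{M_i}:i<\tau\rangle$ is then eventually constant modulo finite sets, a contradiction.
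\end{proof}

We can now prove the main technical result. The argument follows Shelah's construction of exact upper bounds.

\begin{theorem}\label{step}
Suppose $\aleph_0\leq\kappa<\nu<\mu$ and $\cf(\nu)=\aleph_0$. Assume that
\begin{enumerate}
\item $\pp_{\aleph_0}(\kappa,\nu]\leq\mu$,
\item $\cov(\mu,\nu^+,\aleph_1,2)\leq\mu$, and
\item some regular $\tau\in(\kappa,\nu)$ is adequate for $(\nu,\mu)$.
\end{enumerate}
Then $\cov(\nu,\nu,\aleph_1,2)\leq\mu$.
\end{theorem}
\begin{proof}
Suppose not, and let $M$ be suitable. Some countable $x\subseteq\nu$ is not included in any member of $M$ of size less than $\nu$. An $(M,x)$-envelope is countable, so it is almost included in a slalom from $M$. Hence $e_M(n)\leq e(M,x)(n)<\nu$ for almost all $n$.

Call $S\subseteq\nu+1$ \emph{full} if $\nu\in S$, $|S|\leq\kappa$, and $S\cap\beta$ is cofinal in $\beta$ for each $\beta\in S$ with $\cf(\beta)\leq\kappa$. For successor $\beta$, this means that $S$ contains the predecessor of $\beta$. Each subset of $\nu+1$ of size at most $\kappa$ is included in a full set.

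Let $S$ be full, and let $h^S$ be the stable value of $h^S_M$ from Lemma~\ref{stable}. Take a large enough $M$ with $S\in M$. By Lemma~\ref{least}(3), for almost all $n$ we have $e_M(n)<h^S(n)$, and $S$ misses the interval $[e_M(n),h^S(n))$. By fullness, $\cf(h^S(n))>\kappa$ for these $n$. After a finite modification, we may assume
\[
\cf(h^S(n))\in\R(\kappa,\nu]\quad\text{for all }n.
\]
By Lemma~\ref{least}(2), $e_M<^*h^S$ holds for \emph{every} suitable $M$.

These cofinalities are uncountable, so assumption (1) gives a pointwise cofinal family $\mathcal F\subseteq\prod_nh^S(n)$ of size at most $\mu$. We claim that some $f\in\mathcal F$ satisfies $e_M\leq^*f$ for all suitable $M$. If not, choose $M_f$ with $e_{M_f}\not\leq^*f$ for each $f\in\mathcal F$, and let $M$ be a suitable model including every $M_f$. Then $e_M\leq^*f$ for some $f\in\mathcal F$. This gives $e_{M_f}\leq^*f$, a contradiction.

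For such an $f$, any full set $S'\supseteq S\cup\ran(f)$ satisfies $h^{S'}\leq^*f<h^S$. We can therefore build an increasing chain $\langle S_i:i<\omega_1\rangle$ of full sets with $h^{S_{i+1}}<^*h^{S_i}$. Choose one suitable $M$ with $h^{S_i}_M=^*h^{S_i}$ for all $i<\omega_1$. The functions $h^{S_i}_M$ are pointwise nonincreasing in $i$, so they are eventually constant. This contradiction completes the proof.
\end{proof}

\section{Covering by a single set}\label{sec:single}

We now release $\nu$ and $\mu$. Our first lemma records standard consequences of the calculus of pseudopowers.

\begin{lemma}\label{closed}
Let $\theta<\lambda$ be infinite cardinals.
\begin{enumerate}
\item If $\theta\leq\kappa<\lambda$, then $\pp_\theta(\kappa,\lambda]$ is $(\kappa,\theta)$-closed.
\item If $\cf(\lambda)\leq\theta$, then $\pp_\theta(\lambda)=\pp_\theta(\kappa,\lambda]$ for all large enough $\kappa<\lambda$.
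\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\mu=\pp_\theta(\kappa,\lambda]$, and suppose $\lambda<\nu\leq\mu$ and $\cf(\nu)\leq\theta$. Taking a union of at most $\theta$ sets, we find $A\subseteq\R(\kappa,\lambda]$ with $|A|\leq\theta$ and $\max\pcf(A)\geq\nu$. Hence $\nu\leq\pp_\theta(\eta)\leq\mu$ for some $\eta\in(\kappa,\lambda]$ of cofinality at most $\theta$. Inverse monotonicity gives $\pp_\theta(\nu)\leq\mu$.

For (2), let $\mu=\pp_\theta(\lambda)$. Clearly $\mu\leq\pp_\theta(\kappa,\lambda]$. If the inequality is strict for all $\kappa\in[\theta,\lambda)$, take the union of $\cf(\lambda)$ witnesses. This is a set $A\subseteq\R(\theta,\lambda]$ of size at most $\theta$, cofinal in $\lambda$, with no final segment in $J_{<\mu^+}[A]$. An ultrafilter that contains the final segments and avoids this ideal witnesses $\pp_\theta(\lambda)>\mu$, which is absurd.
\end{proof}

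The obstructions to covering are collected in the set of cardinals
\[
\mathsf B(\kappa,\mu)=\{\nu\in(\kappa,\mu]:\cov(\nu,\nu,\aleph_1,2)>\mu\}.
\]

\begin{lemma}\label{bad}
Suppose $\mu$ is $(\kappa,\theta)$-closed, and let $\mathsf B=\mathsf B(\kappa,\mu)$.
\begin{enumerate}
\item Each $\nu\in\mathsf B$ is a fixed point of countable cofinality, and
\[
\nu<\pp(\nu)\leq\mu<\cov(\nu,\nu,\aleph_1,2).
\]
\item If $\rho\in(\kappa,\mu]$ is a cardinal and $\mathsf B\cap[\rho,\mu]=\varnothing$, then $\cov(\mu,\rho,\theta^+,2)\leq\mu$.
\item $\mathsf B$ is closed under suprema of increasing $\omega$-sequences. If $\mathsf B$ is nonempty and has no largest element, then $\cf(\sup\mathsf B)>\theta$.
\item If $\nu$ is the largest element of $\mathsf B$, then no regular $\tau\in(\kappa,\nu)$ is adequate for $(\nu,\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\cf(\nu)>\aleph_0$, the proper initial segments of $\nu$ cover its countable subsets, so $\nu\notin\mathsf B$. The inequalities follow from closure, and $\nu$ is a fixed point by result (a) of the introduction.

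(2) We first show $\cov(\chi,\rho,\aleph_1,2)\leq\mu$ by induction on the cardinals $\chi\in[\rho,\mu]$. Since $\chi\notin\mathsf B$, a family of at most $\mu$ sets of size less than $\chi$ covers the countable subsets of $\chi$. Apply the induction hypothesis to each member of size at least $\rho$. This finishes the case $\theta=\aleph_0$.

For uncountable $\theta$ we argue as in the remark after~\cite[1.1]{further}. Shelah's theorem with $\sigma=\aleph_1$ gives sets $P_\gamma\in[\mu]^{\leq\kappa}$, for $\gamma<\mu$, such that each member of $[\mu]^{\leq\theta}$ is covered by countably many of them. Let $W$ range over a family witnessing $\cov(\mu,\rho,\aleph_1,2)\leq\mu$. The sets $\bigcup_{\gamma\in W}P_\gamma$ are as required.

(3) Let $\langle\eta_j:j<\cf(\rho)\rangle$ be an increasing sequence from $\mathsf B$ with limit $\rho$, and let $\mathcal P$ be a family of at most $\mu$ sets of size less than $\rho$. Choose a countable $x_j\subseteq\eta_j$ that is not included in any member of $\mathcal P$ of size less than $\eta_j$. Then no member of $\mathcal P$ includes $\bigcup_jx_j$. If $\cf(\rho)=\aleph_0$, this shows $\rho\in\mathsf B$. If $\rho=\sup\mathsf B\notin\mathsf B$ and $\cf(\rho)\leq\theta$, it contradicts (2).

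(4) By (2) with $\rho=\nu^+$, assumption (2) of Theorem~\ref{step} holds. Its assumption (1) holds by closure, and its conclusion fails.
\end{proof}

When $\theta=\kappa$, adequacy is automatic.

\begin{theorem}\label{cofthm}
Let $\kappa<\lambda$ be infinite cardinals, and let $\mu=\pp_\kappa(\kappa,\lambda]$. Then
\[
\cf([\lambda]^\kappa,\subseteq)=\mu
\]
unless there are a cardinal $\rho\leq\mu$ with $\cf(\rho)>\kappa$ and a club of $\rho$ whose points of countable cofinality are all fixed points $\nu$ satisfying $\pp(\nu)<\cov(\nu,\nu,\aleph_1,2)$. In particular, equality holds if $(\kappa,\mu]$ contains at most $\kappa$ fixed points.
\end{theorem}
\begin{proof}
By Lemma~\ref{closed}, $\mu$ is $(\kappa,\kappa)$-closed. If equality fails, then $\mathsf B=\mathsf B(\kappa,\mu)$ is nonempty, by Lemma~\ref{bad}(2) with $\rho=\kappa^+$.

Let $\nu\in\mathsf B$, and let $Z\subseteq\R(\nu,\mu]$ have size at most $\kappa^+$. Write $Z$ as the union of an increasing $\kappa^+$-chain of sets of size at most $\kappa$. Each of these sets has its pcf included in $\mu+1$, and each countable subset of $Z$ lies in one of them. So $\kappa^+$ is adequate for $(\nu,\mu)$.

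By Lemma~\ref{bad}(4), $\mathsf B$ has no largest element. Let $\rho=\sup\mathsf B$. By parts (1) and (3) of that lemma, the closure of $\mathsf B$ in $\rho$ is the required club.
\end{proof}

\begin{corollary}\label{fixed}
Suppose $\cf(\lambda)\leq\theta<\lambda$, and $\pp_\theta(\chi)\leq\pp_\theta(\lambda)$ for all $\chi\in(\theta,\lambda)$ of cofinality at most $\theta$. If $\cov(\lambda,\lambda,\theta^+,2)>\pp_\theta(\lambda)$, then more than $\theta$ fixed points lie between $\lambda$ and $\pp_\theta(\lambda)$.
\end{corollary}
\begin{proof}
Here $\mu=\pp_\theta(\lambda)$ equals $\pp_\theta(\theta,\lambda]$. By Lemma~\ref{bad}(2), the set $\mathsf B(\theta,\mu)$ meets $[\lambda,\mu]$. By the preceding proof it has no largest element, and its supremum has cofinality greater than $\theta$.
\end{proof}

For $\theta=\aleph_0$, this contains the first part of Shelah's result (c), and it allows $2^{\aleph_0}>\lambda$. If $\lambda$ is a strong limit of countable cofinality, then $\pp_\theta(\lambda)=\pp(\lambda)$ for all infinite $\theta<\lambda$, by Proposition~\ref{facts}(4). The supremum in the proof then does not depend on $\theta$ and has cofinality greater than $\lambda$, which gives the second part of (c).

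For general parameters we must understand how adequacy can fail. Say that $(\kappa,\mu]$ \emph{has an overlap} if for some cardinal $\chi\in(\kappa,\mu]$ there are uncountably many singular $\eta\in(\kappa,\chi)$ with $\pp(\eta)\geq\chi$. The Weak Hypothesis implies that no interval has an overlap.

\begin{lemma}\label{inadequate}
Suppose $\nu$ is singular of countable cofinality, $\mu$ is $(\nu,\aleph_0)$-closed, and the infinite cardinal $\tau<\nu$ is not adequate for $(\nu,\mu)$. Then $|\R(\nu,\mu]|>\tau$, and $(\nu,\mu]$ has an overlap.
\end{lemma}
\begin{proof}
Let $Z$ witness the failure of adequacy. By closure and Proposition~\ref{facts}(1), each countable subset of $Z$ is included in a finite union of generators $B_t[Z]$ with $t\in\pcf(Z)\cap(\nu,\mu]$. These unions have their pcf included in $\mu+1$, so there must be more than $\tau$ of them. Hence $\pcf(Z)\cap(\nu,\mu]$ contains an increasing sequence $\langle t_\xi:\xi<\tau^+\rangle$. Its supremum $\chi\leq\mu$ is singular of cofinality $\tau^+$.

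Let $\beta\in[\nu,\chi)$ be a cardinal. The set $\{t_\xi:t_\xi>\beta\}$ is progressive, and its pcf contains a cardinal above $\chi$. By localization, the same is true of a subset of size at most $\tau$, which is bounded in $\chi$. So there is a least singular $\eta\in(\beta,\chi)$ with $\cf(\eta)\leq\tau$ and $\pp_\tau(\eta)>\chi$.

By minimality and inverse monotonicity, $\pp_\tau(\eta')<\eta$ for all $\eta'\in(\beta,\eta)$ of cofinality at most $\tau$. Proposition~\ref{facts}(4) now gives $\pp(\eta)>\chi$. Such cardinals $\eta$ are cofinal in $\chi$, so there are uncountably many of them.
\end{proof}

\begin{proposition}\label{nooverlap}
If $\mu$ is $(\kappa,\aleph_0)$-closed and $(\kappa,\mu]$ has no overlap, then $\mathsf B(\kappa,\mu)=\varnothing$.
\end{proposition}
\begin{proof}
Otherwise, by Lemma~\ref{bad}(1), the set
\[
\mathsf C=\{\nu\in(\kappa,\mu]:\cf(\nu)=\aleph_0\text{ and }\pp(\nu)<\cov(\nu,\nu,\aleph_1,2)\}
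\]
is nonempty. Choose $\eta\in\mathsf C$ with $\mu'=\pp(\eta)$ as small as possible, and note that $\mu'\leq\mu$. By Lemma~\ref{closed}, there is a $\kappa'\in[\kappa,\eta)$ such that $\mu'$ is $(\kappa',\aleph_0)$-closed.

The set $\mathsf B'=\mathsf B(\kappa',\mu')$ contains $\eta$ and is included in $\mathsf C$. By minimality, every $\nu\in\mathsf B'$ satisfies $\nu<\mu'=\pp(\nu)$. Since there is no overlap, $\mathsf B'$ is countable. By Lemma~\ref{bad}(3), it has a largest element $\nu$. Then $(\kappa')^+$ is not adequate for $(\nu,\mu')$, by Lemma~\ref{bad}(4). Lemma~\ref{inadequate} gives an overlap in $(\nu,\mu']$, a contradiction.
\end{proof}

We obtain the case $\sigma=\aleph_0$ of Theorem~1 of~\cite{eisworth}.

\begin{theorem}\label{weakthm}
Suppose $\aleph_0\leq\theta\leq\kappa<\lambda$, and let $\mu=\pp_\theta(\kappa,\lambda]$. If $(\kappa,\mu]$ has no overlap, then the following cardinals are equal:
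\begin{enumerate}
\item $\cov(\lambda,\kappa^+,\theta^+,2)$.
\item $\sup\{\max\pcf(A):\varnothing\neq A\subseteq\R(\kappa,\lambda],\ |A|\leq\theta\}$.
\item $\lambda+\sup\{\pp_\theta(\nu):\kappa<\nu\leq\lambda,\ \cf(\nu)\leq\theta\}$.
\item The least size of a family $\mathcal F\subseteq\prod\R(\kappa,\lambda]$ such that, on any set of at most $\theta$ coordinates, any function in the product is dominated by the maximum of finitely many members of $\mathcal F$.
\end{enumerate}
\end{theorem}
\begin{proof}
The second and third cardinals are both $\mu$. The inequalities $(3)\leq(4)\leq(1)$ are proved in~\cite[Theorem 1]{eisworth}, by arguments that do not use the uncountability of $\sigma$. By Lemma~\ref{closed} and Proposition~\ref{nooverlap}, $\mathsf B(\kappa,\mu)$ is empty. Lemma~\ref{bad}(2) with $\rho=\kappa^+$ gives $(1)\leq\mu$.
\end{proof}

At a single singular cardinal, only the interval above it matters.

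\begin{theorem}\label{localthm}
Suppose $\lambda$ is singular and $\cf(\lambda)\leq\theta<\lambda$. Then
\[
\cov(\lambda,\lambda,\theta^+,2)=\pp_\theta(\lambda)
\]
provided that at least one of the following holds:
\begin{enumerate}
\item $\pp_\theta(\lambda)<\lambda^{+\lambda}$;
\item $(\lambda,\pp_\theta(\lambda)]$ has no overlap.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu=\pp_\theta(\lambda)$. By Lemma~\ref{closed}, there is a $\kappa\in[\theta,\lambda)$ such that $\mu$ is $(\kappa,\theta)$-closed. Let $\mathsf B=\mathsf B(\kappa,\mu)$. By Lemma~\ref{bad}(2), it suffices to show that $\mathsf B\cap[\lambda,\mu]=\varnothing$.

First, $\mathsf B\cap(\lambda,\mu]=\varnothing$. Under (1), this holds because $(\lambda,\lambda^{+\lambda})$ contains no fixed points. Under (2), it is Proposition~\ref{nooverlap} applied to $(\lambda,\mu]$.

If $\lambda\in\mathsf B$, then $\lambda$ is therefore the largest element of $\mathsf B$, and no regular $\tau\in(\kappa,\lambda)$ is adequate for $(\lambda,\mu)$. By Lemma~\ref{inadequate}, the interval $(\lambda,\mu]$ has an overlap and contains at least $\lambda$ regular cardinals. Thus both (1) and (2) fail.
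\end{proof}

\begin{corollary}
For every singular $\lambda$, we have $\pp(\lambda)=\lambda^+$ if and only if $\cov(\lambda,\lambda,\cf(\lambda)^+,2)=\lambda^+$.
\end{corollary}

\begin{corollary}
Under Shelah's Weak Hypothesis, both forms of the $\cov$ vs.\ $\pp$ problem have a positive answer for all values of the parameters.
\end{corollary}

\section{Conclusion}

All of our covering theorems come from one mechanism. If covering sets of size $\nu$ suffice and $\cf(\nu)=\aleph_0$, then Theorem~\ref{step} allows us to use smaller ones. The absorption lemma makes this possible without any bound on $2^{\aleph_0}$ or on the cardinal arithmetic below $\nu$.

The statement one would most like is Theorem~\ref{localthm} with no hypothesis at all, and we have not proved or refuted it. Our argument works downward from the largest obstruction, and it can fail in two ways. The set $\mathsf B(\kappa,\mu)$ might have no largest element, in which case the obstructions accumulate to a cardinal of uncountable cofinality. Or adequacy might fail, which requires a progressive set $Z$ with $|\pcf(Z)|>|Z|$. Theorem~\ref{cofthm} shows that only the first possibility matters for $\cf([\lambda]^\kappa,\subseteq)$.

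A counterexample at $\lambda$ must thus satisfy $\pp_\theta(\lambda)\geq\lambda^{+\lambda}$, and the Weak Hypothesis must fail between $\lambda$ and $\pp_\theta(\lambda)$. Gitik~\cite{gitik} has shown that the Weak Hypothesis can fail, so a solution in ZFC would need a further idea.

\end{document}
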